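# Gap-ETH-Tight Algorithms for Hyperbolic k-Median and k-Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $k$-median, $k$-means and facility location in $d$-dimensional hyperbolic space have deterministic $(1+\varepsilon)$-approximations in $2^{O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$ time, for every fixed $d\ge2$ and any number of centers. For $k$-median and $k$-means the dependence on $\varepsilon$ is optimal under Gap-ETH. To our knowledge, no approximation scheme was known for $d\ge3$. When the average cost per client is at least a constant, the exponent drops to $\tilde O(\varepsilon^{-\max\{d-2,(d-1)/2\}})$, which Gap-ETH rules out in Euclidean space.

We build on the hybrid tree and the non-uniform portals that Kisfaludi-Bak, Odak, Singh and Van Wordragen (SoCG'26) designed for hyperbolic TSP. Our portals become sparser with both depth and scale, so that the distance information at a cell boundary fits in $O(1/\varepsilon^{d-1}+\log\log n)$ bits.

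## 1 Introduction

In the $k$-median problem we are given clients and candidate centers in a metric space. We must open $k$ candidates so as to minimize the total distance from the clients to their nearest open centers. Squaring the distances gives $k$-means. Charging for each open center, instead of limiting their number, gives facility location.

In $\mathbb R^d$ with $d$ fixed, approximation schemes have been obtained from shifted quadtrees [2, 14] and from local search [7, 10]. Cohen-Addad, Feldmann and Saulpic [5] reached near-linear time in all doubling spaces. Recently Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [6] gave a randomized scheme for $\mathbb R^d$ that takes $2^{\tilde O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$ time, and proved a $2^{\Omega(1/\varepsilon^{d-1})}$ lower bound under Gap-ETH.

Hyperbolic space $\mathbb H^d$ is a standard host for hierarchical data [17], and such data is clustered in practice with heuristics [9]. But $\mathbb H^d$ is not doubling, so the schemes above do not apply. Finite subsets of $\mathbb H^2$ embed isometrically in planar graphs, so the planar schemes [7, 8] handle $d=2$ in $n^{\operatorname{poly}(1/\varepsilon)}$ time. For $d\ge3$ and arbitrary $k$, the best polynomial-time guarantees we are aware of are those for general metrics: $1+2/e+\varepsilon$ for $k$-median [18] and $4.9+\varepsilon$ for $k$-means [1]. Park's hyperbolic coresets [19] concern $k$-center and have size exponential in $k$.

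**Problem 1.** *Do $k$-median and $k$-means have approximation schemes in $\mathbb H^d$ for every fixed $d$, when $k$ is part of the input?*

For TSP, the analogous question was answered by Krauthgamer and Lee [15], and the optimal dependence on $\varepsilon$ was found by Kisfaludi-Bak, Odak, Singh and Van Wordragen [12]. This suggests a sharper question.

**Problem 2.** *Can hyperbolic clustering be approximated in near-linear time, with a dependence on $\varepsilon$ that meets the Euclidean lower bound?*

### 1.1 Our results

We answer both questions positively.

**Theorem 1.** *For every fixed $d\ge2$ and every $\varepsilon\in(0,1]$, there is a deterministic $(1+\varepsilon)$-approximation for $k$-median, $k$-means and facility location in $\mathbb H^d$ that runs in $2^{O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$ time. Here $n$ counts clients and candidates.*

The running time does not depend on $k$ or on the diameter of the input. The proof has three main ingredients:

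- a portal placement whose accuracy decays with a single parameter, the *exposure*, which combines depth and scale;
- distance labels that pass along arbitrarily long tree paths without accumulating error;
- an analysis that needs only $O(1/\varepsilon^2)$ shifts.

**Corollary 2** (from the lower bound of [6]). *Under Gap-ETH, for every $d\ge2$ there is a $\gamma>0$ such that neither $k$-median nor $k$-means in $\mathbb H^d$ has a $(1+\varepsilon)$-approximation in $2^{\gamma/\varepsilon^{d-1}}\operatorname{poly}(n)$ time.*

The algorithm extends to the continuous problems.

**Theorem 3.** *The bound of Theorem 1 also holds for $k$-median and $k$-means when centers may be placed anywhere in $\mathbb H^d$.*

The hard instances of Corollary 2 are tiny. At larger scales the curvature helps. Let $\sigma_d=\max\{d-2,(d-1)/2\}$, and let $P$ be the set of clients.

**Theorem 4.** *For the problems of Theorem 1, a solution of cost at most $(1+\varepsilon)\mathrm{OPT}+\varepsilon|P|$ can be computed deterministically in $2^{\tilde O(1/\varepsilon^{\sigma_d})}n\operatorname{polylog}n$ time.*

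This is an approximation scheme whenever $\mathrm{OPT}=\Omega(|P|)$, and its exponent is $\tilde O(1/\sqrt\varepsilon)$ in the plane. Under Gap-ETH the theorem has no Euclidean analogue, because scaling a Euclidean instance makes the additive term negligible.

### 1.2 Overview of our techniques, comparison with earlier work

**The hybrid tree of [12].** Large cells of this tree are open at the bottom, which keeps the degree bounded. In return, their sides have exponential area. The key idea of [12] is to thin out the portals on a side geometrically with depth. The rate is fast enough to beat the growth in area, and slow enough that the expected detour still converges.

**From tours to clusters.** Three obstacles arise for clustering.

**Ch1.** A portal must store a distance, yet we can afford only $O(1/\varepsilon^{d-1})$ bits per boundary. Moreover, the Euclidean analysis of [6] pays for a detour on each of $\log(1/\varepsilon)$ levels.

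We apply the thinning of [12] to scale as well as depth. Roughly, a connection has exposure $h$ if it meets the boundary of a cell that is $2^h$ times wider than itself in the half-space model. This has probability $O(2^{-h})$, and a boundary has $O(2^{h(d-1)})$ places for such connections. We serve them with relative error $\eta=(\varepsilon2^h)^\alpha$. Detours are quadratic in the portal spacing, as in Steiner spanners [13, 16], so each place needs $O(\eta^{-(d-1)/2})$ portals. The expected error is $O(\varepsilon)$ if $\alpha>1$, and the portals number $O(\varepsilon^{1-d})$ if $\alpha<2$. We take $\alpha=3/2$. The remaining geometric decay pays for the bits of the labels.

**Ch2.** The tree can have linear depth, so distances cannot be rounded at every level.

Our labels are based on the logarithm of the height in the half-space model. They stay unchanged along tree edges, and each connection is rounded at most three times.

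**Ch3.** The number of shifts used in [12] is exponential in the diameter.

We abandon connections of exposure at least $\log(1/\varepsilon)$. We repair the damage with the "badly cut" technique of [5], which moves some clients to a reference solution and forces some of its centers open. Only small exposures then matter, so Chan's trick of using an odd number of equally spaced shifts [4] applies. Repeatedly improving the reference solution is also an idea from [5].

### 1.3 Organization of the paper

Section 2 fixes notation. Section 3 constructs the tree, the portals and a network that carries distance labels. Section 4 proves the structure theorem. Section 5 gives the algorithms, and Section 6 lists open questions.

## 2 Preliminaries

We fix $d\ge2$ and an exponent $z\ge1$. Hidden constants depend only on $d$ and $z$, and $\log$ has base 2.

An instance consists of clients $P$, candidates $F$, opening costs $\omega:F\to\mathbb R_{\ge0}$ and an integer $k\ge1$. Let $V$ be the disjoint union of $P$ and $F$, and let $n=|V|$. A *solution* is a set $S\subseteq F$ with $|S|\le k$, together with an assignment $p\mapsto S(p)\in S$. Its cost is
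$$\operatorname{cost}(S)=\omega(S)+\sum_{p\in P}|pS(p)|^z,$$
where $|uv|$ denotes hyperbolic distance. This covers all three problems. We use a real RAM with floor, bitwise operations, $\exp$ and $\ln$.

**The half-space model.** A point is $v=(x(v),y(v))\in\mathbb R^{d-1}\times\mathbb R_{>0}$, and
$$2\cosh|uv|=\frac{\|x(u)-x(v)\|^2+y(u)^2+y(v)^2}{y(u)\,y(v)}.\tag{1}$$
The function $\beta(v)=-\ln y(v)$ is 1-Lipschitz. We write $B(v,\rho)$ for the closed ball, and put $v^\rho=(x(v),e^\rho y(v))$.

A point $u$ lies *under* $a$ if $y(u)\le y(a)$ and $\|x(u)-x(a)\|\le y(a)$. If moreover $|au|\le2\rho$, then $a$ *dominates $u$ at scale $\rho$*.

**Observation 5.** *The highest point of a segment $uv$ dominates $u$ and $v$ at every scale $\rho\ge|uv|$. The point $v^\rho$ dominates all of $B(v,\rho)$ at scale $\rho$.*

*Proof.* A segment is vertical or is an arc of a Euclidean circle of some radius $R$ centered on $y=0$. Descending from horizontal offset $s$, the arc moves sideways by at most $R-s\le\sqrt{R^2-s^2}$, which is its starting height. The ball is the Euclidean ball with center $(x(v),y(v)\cosh\rho)$ and radius $y(v)\sinh\rho$. ∎

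The next lemma is a variant of the detour bounds in [13].

**Lemma 6.** *Let $b$ lie on the segment $cv$, at distance at least $s\in(0,1]$ from both ends. Then $|cu|+|uv|\le|cv|+O(|bu|^2/s)$ for every point $u$.*

*Proof.* If $|bu|\ge s/2$, use the triangle inequality. Otherwise consider the function $q\mapsto|cq|+|qv|$ along the segment $bu$. Its derivative vanishes at $b$, which is a global minimum. The Hessian of the distance from a point has norm $\coth r$ at distance $r$, so the second derivative is at most $2\coth(s/2)=O(1/s)$. ∎

**Tools from earlier work.** We use three results.

- **(T1)** Given $N$ dyadic cubes in fixed dimension, the tree formed by them and their lowest common ancestors can be built in $O(N\log N)$ time [11, Chapter 2].
- **(T2)** For $n$ points in $\mathbb H^d$, one can build in $O(n\log n)$ time a geometric graph with $O(n)$ edges, possibly with extra vertices, that preserves their distances within a factor of 2 [13, Theorem 1.1].
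- **(T3)** The statement of Corollary 2 holds with $\mathbb R^d$ in place of $\mathbb H^d$ [6].

*Proof of Corollary 2.* Map a Euclidean instance by $(x,y)\mapsto(\delta x,1+\delta y)$. By (1), all distances are multiplied by $\delta(1+O(\delta\Delta))$, where $\Delta$ bounds the coordinates. Choose $\delta$ so that $\delta\Delta$ is a small multiple of $\varepsilon$, and apply (T3). ∎

## 3 Hybrid Tree and Portal Network

Assume that $\varepsilon=2^{-m}$ is smaller than a suitable constant. The construction depends on a *reference solution* $L$, in which every center serves a client, and on a number $\Lambda>0$ with $\Lambda^z\ge\operatorname{cost}(L)$. Put
$$\mu=\Lambda(\varepsilon/n)^{1/z}.$$
Only scales in $[\mu,10\Lambda]$ will matter.

### 3.1 Shifting of the hybrid tree

Let $N=2^m+1$. A *shift* is a pair $(s_1,s_2)\in\{0,\dots,N-1\}^2$. Probabilities refer to a uniformly random shift. It defines coordinates
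$$\xi(v)=x(v)+2^M(1+s_1/N)(1,\dots,1),\qquad w(v)=\log y(v)-s_2/N.$$
The integer $M$ is chosen so that $2^M$ exceeds the absolute value of every input coordinate by a factor $2^{\Theta(\Lambda+1/\varepsilon)}$, with a large constant. Then all cells used below have a common ancestor, and all points to which we apply Lemma 7 have height at most $2^{M-m}$.

**Cells.** *Layer $i$* is the set $i\le w<i+1$. Its heights lie in $[2^i,2^{i+2})$. For $t\in\{1,\frac12,\frac14,\dots\}$, a *box of size $t$* in layer $i$ is the product of a dyadic $\xi$-cube of side $2^it$ and a dyadic $w$-interval of length $t$ in that layer. Boxes are half-open, and boxes of size 1 are *tiles*. A *column of layer $i$* is a tile of that layer together with everything vertically below it.

Boxes and columns are the *cells*. The children of a box are $2^d$ boxes. The children of a column are its top tile and $2^{d-1}$ columns. Apart from the shift and a constant in the tile width, this is the hybrid tree of [12].

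**Zones.** Let $Q$ be a box of size $t$ in layer $i$. For odd $\alpha$, let $\alpha Q$ be its concentric $\alpha$-fold dilation in the coordinates $(\xi,w)$. By (1), for constant $\alpha$, distances in $\alpha Q$ are within constant factors of $2^{-i}\|\Delta\xi\|+|\Delta w|$.

Fix a constant $K_0\ge1$ such that $3Q$ always has diameter at most $K_0t$, and put $r_0=4K_0$. Fix an odd constant $K\ge11$ such that $KQ$ always contains the $4r_0t$-neighborhood of $Q$. The *zone* $Z(Q)$ is $KQ$ if $t<1$. If $t=1$, it is $KQ$ together with everything vertically below it.

Let $t(\rho)$ be the largest power of two that is at most $\min\{1,\rho/r_0\}$. Let $Q(a,\rho)$ be the box of size $t(\rho)$ that contains $a$. If $t(\rho)<1$, then $\rho<2r_0t(\rho)$. Together with the definition of lying under a point, this gives
$$a\text{ dominates }u\text{ at scale }\rho\ \Longrightarrow\ u\in Z(Q(a,\rho)).\tag{2}$$

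**Exposure.** The *exposure* $h(Q)$ is the largest $h\ge0$ such that the closure of $KQ$ meets

- a hyperplane $\xi_l=\text{const}\in2^{i+h}t\,\mathbb Z$, for some coordinate $l$, or
- a hyperplane $w=\text{const}\in2^ht\,\mathbb Z$, where $2^ht\le1$.

**Lemma 7.** *Fix a size $t$ and a point $a$ with $y(a)\le2^{M-m}$. The box $Q$ of size $t$ containing $a$ satisfies $\Pr[h(Q)\ge h]=O(2^{-h})$ for $0\le h\le m$.*

*Proof.* Condition on $s_2$, which determines the layer $i$. The ratio $2^M/(2^{i+h}t)$ is an integer power of two, and $N$ is odd. Hence $\xi_l(a)$ modulo $2^{i+h}t$ is uniform on $N$ equally spaced values. A hyperplane of the first kind is met only if this residue is within $K2^it$ of zero. That has probability at most $2K2^{-h}+1/N=O(2^{-h})$. For the second kind, apply the same argument to $w(a)$ and $s_2$. ∎

### 3.2 Portal placement

The *accuracy* of a box is
$$\eta(Q)=\max\{\varepsilon,\ (\varepsilon2^{h(Q)})^{3/2}\}.$$
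The box is *good* if $\eta(Q)<1$, that is, if $h(Q)<m$. For the box of Lemma 7, summing over $h<m$ gives
$$\Pr[Q\text{ is not good}]=O(\varepsilon),\qquad \mathbb E\big[\big(\eta(Q)+\varepsilon h(Q)\big)\mathbf 1_{Q\text{ good}}\big]=O(\varepsilon).\tag{3}$$

A good box is *active* if its size $t$ lies in $[t(\mu),t(10\Lambda)]$ and its zone contains a point of $V$ at most $4/\varepsilon$ layers below it. There are $O(n(\log n+1/\varepsilon))$ active boxes, and they can be listed point by point.

For each active $Q$ we place $O(\eta(Q)^{-(d-1)/2})$ *portals* in a grid on the boundary of $3Q$. Every point of that boundary is then within distance $O(\sqrt{\eta(Q)}\,t)$ of a portal.

**Feet.** We partition $Z(Q)$ into $\operatorname{poly}(1/\varepsilon)$ cells, the *feet* of $Q$.

- If $t<1$, the feet are the boxes of size $\varepsilon t$ in $Z(Q)$.
- If $Q$ is a tile in layer $i$, the feet are the boxes of size $\varepsilon$ in $Z(Q)$ in layers $i-m$ and above, and the columns of layer $i-m-1$ in $Z(Q)$.

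These cells do partition the zone once $\varepsilon\le2^{-K}$.

**Lemma 8.** *For each portal $u$ and foot $A$ of $Q$, we can compute a number $\kappa(A,u)$ such that*
$$|uv|\le\beta(v)+\kappa(A,u)\le|uv|+O(\varepsilon t)\qquad\text{for all }v\in A.$$

*Proof.* It suffices to show that $|uv|-\beta(v)$ varies by $O(\varepsilon t)$ on $A$. We can then evaluate it at one point and add this bound.

If $A$ is a box, its diameter is $O(\varepsilon t)$ and we are done. If $A$ is a column, then $y(u)=\Theta(2^i)$ and $y(v)=O(\varepsilon2^i)$, so $e^{-|uv|}=O(\varepsilon)$. Hence (1) gives
$$|uv|-\beta(v)=\ln\frac{\|x(u)-x(v)\|^2+y(u)^2}{y(u)}+O(\varepsilon^2).$$
On $A$ we have $\|x(u)-x(v)\|=O(2^i)$, and $x(v)$ varies by $O(\varepsilon2^i)$. So the right-hand side varies by $O(\varepsilon)$. ∎

An active box *crosses* a cell $A$ if $A$ contains some, but not all, of its feet.

**Lemma 9.** *The boxes crossing a cell $A$ can be divided into $O(m)$ exceptional boxes and classes indexed by integers $g,j\ge0$. Class $(g,j)$ has $O(2^{g(d-2)+j(d-1)})$ boxes, each of size at most $2^{-j}$ and exposure at least $g+j-O(1)$.*

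*Proof.* Let $Q$ cross $A$, and let $t$ and $i$ be its size and layer. Its zone meets both $A$ and the complement of $A$.

*Suppose that $A$ is a box of size $s$.* It contains a foot that is a box, so $\varepsilon t\le s$.

The boxes with $s<t<1$ are exceptional: there are at most $m$ such sizes, with $O(1)$ boxes of each. Tiles are also exceptional: they lie within $m+K$ layers of $A$, with $O(1)$ in each layer.

In the remaining case, $t=s2^{-j}<1$ for some $j\ge0$, and $KQ$ meets the boundary of $A$. Then $Q$ is within $O(1)$ layers of $A$, and there are $O(2^{j(d-1)})$ such boxes. The facets of $A$ show that $h(Q)\ge j-O(1)$. These boxes form class $(0,j)$.

*Suppose that $A$ is a column of layer $i+g$.* Write $t=2^{-j}$. Since $A$ contains a foot, $g\ge-m-1$.

Tiles with $g\le K$ are exceptional, as there are $O(1)$ of them in each layer.

If $t<1$ and $g\le K$, then $|g|\le K$, and $KQ$ meets the top or a side of $A$. There are $O(2^{j(d-1)})$ such boxes, each of exposure at least $j-O(1)$. They form class $(0,j)$.

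If $g>K$, the zone lies below the top of $A$, so $KQ$ meets a side of $A$. This gives $h(Q)\ge g+j$. Layer $i$ has $O(2^{g(d-2)})$ tiles near the sides of $A$, and each contains $O(2^{j(d-1)})$ such boxes. They form class $(g,j)$. ∎

### 3.3 The network

**The tree $T$.** An *atom* is a box of size $\varepsilon t(\mu)$ that contains a point of $V$. Take all atoms and all feet, add the tile and the column of each box, and close under lowest common ancestors. Below each atom, attach a binary tree whose leaves are its points of $V$. We call these points the *terminals* of the resulting tree $T$.

The tree has bounded degree and $n\operatorname{poly}(\log n,1/\varepsilon)$ nodes. It is built by applying (T1) to the bases of the columns, and then inside each tile. For a node $A$, let $i(A)$ be its layer and let $\theta(A)=\inf_{v\in A}\beta(v)$. Nodes below an atom inherit both values from it.

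**Vertices and arcs.** The network has a vertex for each portal, and two vertices $A^\uparrow,A^\downarrow$ for each node $A$. It is acyclic, with the following arcs:

1. $A^\uparrow\to B^\uparrow$ and $B^\downarrow\to A^\downarrow$, of length 0, where $B$ is the parent of $A$.
2. $A^\uparrow\to u$ and $u\to A^\downarrow$, of length $\kappa(A,u)$, where $u$ is a portal and $A$ a foot of the same box.
3. $A^\uparrow\to A^\downarrow$, of length $\tau(i(A))$, where $\tau(i)=i\ln4+\ln(d+31)$. If $A$ is a terminal $v$, we use the smaller length $-2\beta(v)$.

By (1), any two points $c,v$ in a column of layer $i$ satisfy
$$|cv|\le\beta(c)+\beta(v)+\tau(i).\tag{4}$$

**Labels.** Let $C$ be a large constant, and let $\gamma$ range over the powers of two in $(\varepsilon\mu/2,10\varepsilon\Lambda]$. Besides $\infty$, the *admissible* labels are:

- for $A^\uparrow$, the numbers $\lambda\in\gamma\mathbb Z$ with $|\lambda-\theta(A)|\le C\gamma/\varepsilon$, for some $\gamma$;
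- for $A^\downarrow$, the numbers $\lambda\in\gamma\mathbb Z$ with $|\lambda+\theta(A)|\le C\gamma/\varepsilon$, for some $\gamma$;
- for a portal of a box $Q$ of size $t$, the multiples of $\eta(Q)t$ in $[0,Ct]$ if $t<1$, and in $[0,C/\varepsilon]$ if $t=1$.

Thus $A^\uparrow$ and $A^\downarrow$ each have $O(\varepsilon^{-1}\log(n/\varepsilon))$ admissible labels.

**Corollary 10.** *For every cell $A$, the labels of all portals of boxes crossing $A$ can be written with $O(\varepsilon^{1-d})$ bits.*

*Proof.* The exceptional boxes need $O(m^2\varepsilon^{-(d-1)/2})$ bits.

For a nonempty class $(g,j)$, put $q=m-g-j$. Active boxes are good, so $q\ge-O(1)$. Each box in the class has $\eta=\Omega(2^{-3q/2})$. The number of portals in the class is therefore
$$O\big(2^{-g}\,2^{(m-q)(d-1)}\,2^{3q(d-1)/4}\big)=O\big(\varepsilon^{1-d}\,2^{-g}\,2^{-q(d-1)/4}\big).$$
A label takes $O(1+|q|)$ bits if $t<1$. If $t=1$, then $j=0$, and a label takes $O(m)=O(g+|q|)$ bits. Finally, the series $\sum_{g,q}2^{-g}2^{-q(d-1)/4}(1+g+|q|)$ converges. ∎

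An admissible labeling $\lambda$ is *valid for $S\subseteq F$* if every vertex $X$ with a finite label is *supported*. This means that one of the following holds:

- $X=c^\uparrow$ for some $c\in S$, and $\lambda(X)\ge\beta(c)$;
- some arc $Y\to X$ satisfies $\lambda(X)\ge\lambda(Y)+\operatorname{length}(Y\to X)$.

**Lemma 11.** *Let $\lambda$ be valid for $S$. In time linear in the size of the network, we can find for every $v\in V$ with $\lambda(v^\downarrow)<\infty$ a center $c\in S$ such that $|cv|\le\lambda(v^\downarrow)+\beta(v)$.*

*Proof.* In topological order, each vertex with a finite label inherits a center $c\in S$ from its support. We maintain three invariants:

- At $A^\uparrow$, the center $c$ is a descendant of $A$ and $\beta(c)\le\lambda(A^\uparrow)$.
- At a portal $u$, we have $|cu|\le\lambda(u)$.
- At $A^\downarrow$, we have $|cv|\le\lambda(A^\downarrow)+\beta(v)$ for all terminals $v$ descending from $A$.

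Arcs of type 1 clearly preserve them. For type 2, use Lemma 8 and the triangle inequality. For type 3, use (4), or $c=v$ at a terminal. ∎

For $c\in F$ and $v\in V$, let $D(c,v)$ be the minimum of $\lambda(v^\downarrow)+\beta(v)$ over all labelings valid for $\{c\}$. A pointwise minimum of labelings valid for $S$ is again valid for $S$. So every $S$ has a valid labeling with
$$\lambda(v^\downarrow)+\beta(v)\le\min_{c\in S}D(c,v)\qquad\text{for all }v\in V.\tag{5}$$

## 4 Structure Theorem

**Definition 12.** A pair $(v,\rho)$ is *safe* if $Q(v^\rho,\rho)$ is good. For a client $p$, let $\ell_p=\max\{\mu,|pL(p)|\}$. Put $\hat p=p$ if $(p,2\ell_p)$ is safe. Otherwise $p$ is *moved*, and $\hat p=L(p)$. The *estimate* of a set $S$ with a valid labeling $\lambda$ is
$$\operatorname{est}(S,\lambda)=\omega(S)+\sum_{p\in P}\big(|p\hat p|+\lambda(\hat p^\downarrow)+\beta(\hat p)\big)^z.$$

Lemma 11 turns $(S,\lambda)$ into a solution of cost at most $\operatorname{est}(S,\lambda)$. Let $\operatorname{est}^*$ be the minimum estimate subject to $|S|\le k$.

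**Theorem 13** (structure theorem). $\ \mathbb E[\operatorname{est}^*]\le\mathrm{OPT}+O(\varepsilon)\Lambda^z$.

We first bound the length of a single connection.

**Lemma 14.** *Let $\mu\le\rho\le10\Lambda$. Suppose that $a$ dominates $c\in F$ and $v\in V$ at scale $\rho$, and that $Q=Q(a,\rho)$ is good.*

1. *If $\rho\le1/\varepsilon$, then $Q$ is active, and $D(c,v)\le|cu|+|uv|+O(\eta(Q)\rho)$ for each of its portals $u$.*
2. *If $\rho>1/\varepsilon$, then $D(c,v)\le|ca|+|av|+O(\varepsilon\rho+h(Q))$.*

*In both cases $D(c,v)=O(\rho)$. In addition, $D(c,c)=O(\mu)$ for every $c\in F$ and every shift.*

*Proof.* Let $\gamma$ be the power of two in $(\varepsilon\rho/2,\varepsilon\rho]$, and let $\lceil\cdot\rceil_\gamma$ denote rounding up to a multiple of $\gamma$. We label one path from $c^\uparrow$ to $v^\downarrow$ and give all other vertices the label $\infty$. The up-vertices of the path get $\lambda_1=\lceil\beta(c)\rceil_\gamma$. Its down-vertices get one value $\lambda_3\in\gamma\mathbb Z$.

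These labels are admissible, for large $C$, provided that
$$0\le\lambda_3+\beta(v)=O(\rho)\quad\text{and}\quad\theta(X)\ge\beta(a)-O(\rho)\text{ for all nodes }X\text{ on the path.}\tag{6}$$
Indeed, each such $X$ contains $c$ or $v$. So (6) puts $\theta(X)$, $\beta(c)$ and $\beta(v)$ all within $O(\rho)=O(\gamma/\varepsilon)$ of $\beta(a)$.

*Part 1.* Let $t=t(\rho)\le\rho$ and $\eta=\eta(Q)\ge\varepsilon$. By (2), both $c$ and $v$ lie in $Z(Q)$. Since $|ac|\le2/\varepsilon$, the box is active. The path climbs to the foot $A$ containing $c$, visits $u$, and descends from the foot $A'$ containing $v$. Give $u$ the label $\lambda_2=\lceil\lambda_1+\kappa(A,u)\rceil_{\eta t}$, and let $\lambda_3=\lceil\lambda_2+\kappa(A',u)\rceil_\gamma$. By Lemma 8,
$$0\le\lambda_2\le|cu|+O(\eta\rho),\qquad0\le\lambda_3+\beta(v)\le|cu|+|uv|+O(\eta\rho).$$
Both upper bounds are $O(\rho)$. We have $\rho=O(t)$ if $t<1$, and $\rho\le1/\varepsilon$ if $t=1$, so $\lambda_2$ is admissible. All nodes of the path lie in $Z(Q)$, on which $\beta\ge\beta(a)-O(t)$. Hence (6) holds.

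*Part 2.* Now $Q$ is a tile, say in layer $i$, and $h=h(Q)<m\le\rho$. By (2) and the definition of exposure, $c$ and $v$ lie in a common column of layer $i+h+1$. The path climbs to their lowest common ancestor, takes the arc of type 3, and descends. Let $\lambda_3=\lceil\lambda_1+\tau(i+h+1)\rceil_\gamma$.

Since $y(a)\ge2^i$, we have $\beta(c)+i\ln2\le\beta(c)-\beta(a)\le|ca|$, and likewise for $v$. With (4), this gives
$$0\le\lambda_3+\beta(v)\le|ca|+|av|+O(\varepsilon\rho+h).$$
The common column satisfies $\theta\ge\beta(a)-O(h+1)$, so (6) holds.

For $D(c,c)$, use the arc $c^\uparrow\to c^\downarrow$ with $\rho=\mu$. The labels are admissible because $|\theta(c)-\beta(c)|\le\mu$. ∎

**Corollary 15.** *Let $\mu\le\rho\le10\Lambda$.*

1. *If $(o,\rho)$ is safe, then $D(c,v)=O(\rho)$ for all $c\in F$ and $v\in V$ in $B(o,\rho)$. A fixed pair $(o,\rho)$ is unsafe with probability $O(\varepsilon)$.*
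2. *Let $c\in F$ and $v\in V$ satisfy $|cv|=\rho$, and let $a$ be the highest point of $cv$. If $Q=Q(a,\rho)$ is good, then $D(c,v)\le\big(1+O(\eta(Q)+\varepsilon h(Q))\big)\rho$.*

*Proof.* Part 1 follows from Observation 5, Lemma 14 and (3). For $\rho>1/\varepsilon$, part 2 is Lemma 14(2).

So let $\rho\le1/\varepsilon$ and $t=t(\rho)$. One endpoint of $cv$ is at distance at least $\rho/2\ge2K_0t$ from $a$. Walking from $a$ towards it, we leave $3Q$ at a point $b$ with $\Omega(t)\le|ab|\le K_0t$. Thus $b$ is at distance $\Omega(t)$ from both $c$ and $v$. The portal $u$ nearest to $b$ has $|bu|=O(\sqrt{\eta(Q)}\,t)$. By Lemma 6, $|cu|+|uv|\le\rho+O(\eta(Q)t)$. Now apply Lemma 14(1). ∎

*Proof of Theorem 13.* Fix an optimal solution $S^*$, and let $r_p=|pS^*(p)|\le\Lambda$. We modify $S^*$ by a version of the exchange argument of [5].

**Exchanging centers.** Treat $L$ and $S^*$ as disjoint sets. For $f\in S^*$, let $\nu(f)$ be a nearest center of $L$. Match each $\ell\in\nu(S^*)$ to a nearest element $\pi(\ell)$ of $\nu^{-1}(\ell)$. Extend $\pi$ arbitrarily to a matching that covers the smaller of $L$ and $S^*$. None of this depends on the shift.

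For $\ell\in L$, let $\rho_\ell=\max\{\mu,3\operatorname{dist}(\ell,S^*)\}$. If $\ell=L(p)$, then $\operatorname{dist}(\ell,S^*)\le\ell_p+r_p$. Hence $\rho_\ell\le3(\ell_p+r_p)\le6\Lambda$.

Call $\ell$ *forced* if $(\ell,\rho_\ell)$ is unsafe. Obtain $S$ from $S^*$ by adding the forced centers and removing their partners. Then $|S|\le\max\{|L|,|S^*|\}\le k$. Each center is forced with probability $O(\varepsilon)$, so
$$\mathbb E[\omega(S)]\le\omega(S^*)+O(\varepsilon)\Lambda^z.$$

Every ball $B(\ell,\rho_\ell)$ contains a center of $S$. To see this, let $f\in S^*$ be nearest to $\ell$, and let $\ell'=\nu(f)$. Then $|\ell'\pi(\ell')|\le|\ell'f|\le|\ell f|$. So both $\ell'$ and $\pi(\ell')$ lie in the ball, and one of them belongs to $S$.

**A bound for every shift.** Put $Y_p=|p\hat p|+\min_{c\in S}D(c,\hat p)$.

**Claim 16.** *For every shift, $Y_p=O(r_p+\ell_p)$.*

*Proof.* Let $\ell=L(p)$, and let $c\in S\cap B(\ell,\rho_\ell)$. We apply Corollary 15(1) to a suitable ball.

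Suppose that $p$ is moved, so that $\hat p=\ell$ and $|p\hat p|\le\ell_p$. If $\ell$ is forced, use $D(\ell,\ell)=O(\mu)$. Otherwise $(\ell,\rho_\ell)$ is safe, and $D(c,\ell)=O(\rho_\ell)$.

Suppose that $p$ is not moved, so that $(p,2\ell_p)$ is safe. If $\ell$ is forced or $\rho_\ell\le\ell_p$, then $B(p,2\ell_p)$ contains a center of $S$, namely $\ell$ or $c$. Otherwise $(\ell,\rho_\ell)$ is safe, and its ball contains both $p$ and $c$. ∎

**The expected cost.** With probability $1-O(\varepsilon)$, the client $p$ is not moved and $S^*(p)\in S$. In that case $Y_p\le D(S^*(p),p)$.

If $r_p\ge\mu$, apply Corollary 15(2). Its box is good with probability $1-O(\varepsilon)$. On this event the relative error is $O(1)$, and by (3) its expectation is $O(\varepsilon)$. The same then holds for the relative error of the $z$-th power.

If $r_p<\mu$, then $(p,\mu)$ is safe with probability $1-O(\varepsilon)$, and then $D(S^*(p),p)=O(\mu)$.

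On all the exceptional events we use Claim 16. Altogether,
$$\mathbb E[Y_p^z]\le r_p^z+O(\mu^z)+O(\varepsilon)(r_p+\ell_p)^z.\tag{7}$$
Now $n\mu^z=\varepsilon\Lambda^z$, $\sum_pr_p^z\le\Lambda^z$ and $\sum_p\ell_p^z\le2\Lambda^z$. Summing (7) and using (5) proves the theorem. ∎

## 5 Approximation Algorithm and its Time Complexity

We need a first reference solution and a way to minimize the estimate.

**Lemma 17.** *A solution of cost $n^{O(1)}\mathrm{OPT}$ can be found in $O(n\log n)$ time.*

*Proof.* Build the graph of (T2) on $V$. For a threshold $\delta$, keep the edges of length at most $\delta$. Call $\delta$ feasible if at most $k$ components contain clients, and each of them contains a candidate with $\omega\le\delta^z$. Opening one such candidate per component costs $n^{O(1)}\delta^z$.

Feasibility is monotone in $\delta$. The threshold $2\,\mathrm{OPT}^{1/z}$ is feasible, because every client then shares a component with its optimal center. Binary search over $0$, the edge lengths and the values $\omega(f)^{1/z}$ finds the smallest feasible threshold. ∎

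**Lemma 18.** *Fix a shift with $\operatorname{est}^*\le2\Lambda^z$. Suppose that, for every cell, the portal labels of the boxes crossing it can be written with $W$ bits. Then we can find $(S,\lambda)$ with $|S|\le k$ and $\operatorname{est}(S,\lambda)\le\operatorname{est}^*+O(\varepsilon)\Lambda^z$ in $2^{O(W)}n\operatorname{poly}(\log n,1/\varepsilon)$ time.*

*Proof.* **Making validity local.** Assign each arc of type 1 to the parent node, and each other arc to its node $A$. For a network vertex $X$, let $T_X$ be the smallest subtree of $T$ containing the nodes to which its arcs are assigned. The edge above $A$ belongs to $T_X$ only if $X$ is $A^\uparrow$, $A^\downarrow$, or a portal of a box crossing $A$.

A *state* of a tree edge specifies, for each $X$ whose subtree contains it, a label and an orientation of the edge. So an edge has $2^{O(W)}\operatorname{poly}(\log n,1/\varepsilon)$ states.

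A *configuration* at a node $A$ consists of states for its edges, labels for $A^\uparrow$ and $A^\downarrow$, and, if $A\in F$, the decision whether to open it. We require that the labels agree. We also require that every $X$ with a finite label and $A\in T_X$ is either supported at $A$, or has an edge of $T_X$ oriented away from $A$.

Following orientations in a tree must end at a node, so consistent configurations describe a valid labeling. Conversely, given a valid labeling, orient each $T_X$ towards the support of $X$. The estimate is a sum of costs at the terminals. By Lemma 11 we may forbid labels with $\lambda(v^\downarrow)+\beta(v)<0$.

**Balancing.** We use a standard balanced recursion, as in [3]. A *piece* is a connected subtree with at most two edges leaving it. We split a piece by deleting one node.

If at most one edge leaves the piece, delete a centroid. Otherwise consider the path between the two leaving edges, and delete its node nearest to a centroid. All resulting components are pieces. In the second case, a component with two leaving edges avoids the centroid, so it has at most half the nodes. Sizes therefore halve every two steps, and the recursion has depth $O(\log|T|)$.

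**The table.** Let $\delta=\varepsilon/\log|T|$. A *budget* is $0$ or a number $\mu^z(1+\delta)^j\le4\Lambda^z$ with $j\ge0$. For each piece, each choice of states on its leaving edges, and each budget, we store the fewest open centers with which the budget is met.

To fill an entry, enumerate the configurations at the deleted node and merge the $O(1)$ subpieces one at a time. Costs are rounded up to budgets. Rounding the terminals up to $\mu^z$ loses at most $n\mu^z=\varepsilon\Lambda^z$. All other rounding loses a factor $(1+\delta)^{O(\log|T|)}=1+O(\varepsilon)$. The number of centers is never rounded. At the root, take the smallest budget that needs at most $k$ centers.

There are $|T|$ pieces, which gives the running time. ∎

**Algorithm.** In *Step 1*, compute $L$ by Lemma 17.

In *Step 2*, remove the unused centers of $L$, and stop if its cost is zero. Set $\Lambda^z=\operatorname{cost}(L)$. For each of the $N^2$ shifts, build the network, run Lemma 18, and convert its output, if any, by Lemma 11. Replace $L$ by the cheapest solution seen so far.

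In *Step 3*, repeat Step 2 for $O(\log n)$ rounds.

**Correctness.** By Theorem 13, some shift has $\operatorname{est}^*\le\mathrm{OPT}+O(\varepsilon)\Lambda^z\le2\Lambda^z$. So one round turns $L$ into a solution $L'$ with
$$\operatorname{cost}(L')\le\mathrm{OPT}+O(\varepsilon)\operatorname{cost}(L).$$
For small $\varepsilon$ the last coefficient is at most $1/2$. Starting from $n^{O(1)}\mathrm{OPT}$, the cost is $(1+O(\varepsilon))\mathrm{OPT}$ after $O(\log n)$ rounds.

**Time complexity.** Corollary 10 gives $W=O(\varepsilon^{1-d})$. There are $O(\varepsilon^{-2}\log n)$ calls to Lemma 18, and the factors polynomial in $1/\varepsilon$ are absorbed by $2^{O(\varepsilon^{1-d})}$. Dividing $\varepsilon$ by a constant proves Theorem 1. ∎

**Centers anywhere: proof of Theorem 3.** Let $\mathrm{OPT}$ now denote the continuous optimum. Moving each optimal center to the nearest client of its cluster at most doubles every distance. So Theorem 1 with $F=P$ yields a value $\Lambda$ with $\mathrm{OPT}\le\Lambda^z\le2^{z+1}\mathrm{OPT}$. We may assume $\Lambda>0$.

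Let $f$ be an optimal center with a nonempty cluster. Let $q$ be the nearest client of that cluster, and let $\rho=\max\{|fq|,\Lambda/n\}\le\Lambda$. It suffices to supply a candidate within distance $O(\varepsilon\rho)$ of each such $f$. By Minkowski's inequality, this increases $\mathrm{OPT}^{1/z}$ by $O(\varepsilon\Lambda)$. Below, $\rho'$ ranges over the $O(\log n)$ powers of two in $[\Lambda/n,2\Lambda]$. One of them lies in $[\rho,2\rho]$.

For every client and every $\rho'\le2r_0$, add an $\varepsilon\rho'$-cover of the ball of radius $\rho'$ around it, of size $O(\varepsilon^{-d})$. This handles $\rho\le r_0$.

Now let $\rho>r_0$. Some client $p$ of the cluster lies under $f$. Otherwise, by (1), raising $f$ slightly would shorten all its connections. Both $p$ and $q$ lie under $f^\rho$. By Lemma 7, some shift gives $Q(f^\rho,\rho)$ constant exposure. For this shift, $p$ and $q$ lie in a common column whose top has height at most $e^{O(\rho)}y(f)$.

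Let $T_0$ consist of the columns of the tiles containing clients, closed under lowest common ancestors. It has $O(n)$ nodes. Let $A$ be the column in the layer of $f$ that contains $p$. Let $A_0\in T_0$ be the smallest column containing $P\cap A$. There are two cases.

- If $q\in A$, the top of $A_0$ has height between $y(q)\ge e^{-\rho}y(f)$ and $O(y(f))$.
- If $q\notin A$, the parent of $A_0$ in $T_0$ contains $A$ and lies in the common column of $p$ and $q$.

In either case $|\beta(f)-\theta(X)|=O(\rho)$, where $X$ is $A_0$ or its parent. Moreover, every client $p_0\in A_0$ satisfies $\|x(p_0)-x(f)\|=O(y(f))$.

So for every shift, every $A_0\in T_0$ with one fixed client $p_0\in A_0$, both choices of $X$, and every $\rho'$, we add the points
$$\big(x(p_0)+\varepsilon y\,\mathbf j,\ y\big),\qquad y=e^{-\theta(X)+j'\varepsilon\rho'},$$
where $\mathbf j\in\mathbb Z^{d-1}$ and $j'\in\mathbb Z$ have magnitude $O(1/\varepsilon)$. To reach $f$, round $y(f)$ up to one of these heights, and then round $x(f)$. This moves $f$ by $O(\varepsilon\rho+\varepsilon)=O(\varepsilon\rho)$.

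There are $n\log n\cdot\operatorname{poly}(1/\varepsilon)$ candidates in total, and we apply Theorem 1 to them. ∎

**Large-scale instances: proof of Theorem 4.** We make three changes:

- the accuracy of a box of size $t$ becomes $\eta(Q)=\varepsilon2^{h(Q)}/t$, and the box is good if this is less than 1;
- we set $\Lambda^z=\operatorname{cost}(L)+r_0^z|P|$;
- in the definitions of $\ell_p$ and $\rho_\ell$, we replace $\mu$ by $\max\{\mu,r_0\}$.

Lemmas 9 and 14 and the deterministic bounds of Corollary 15 remain true. They use only that a good box has $\eta(Q)\ge\varepsilon$ and $h(Q)<m$. For a size $t\ge\varepsilon$, Lemma 7 now gives
$$\Pr[Q\text{ is not good}]=O(\varepsilon/t),\qquad\mathbb E[\eta(Q)\mathbf 1_{Q\text{ good}}]=O(\varepsilon m/t).\tag{8}$$

Moving clients and forcing centers now involve only tiles, so each still has probability $O(\varepsilon)$, and Claim 16 holds. If $\max\{r_p,\mu\}\ge r_0$, the proof of (7) also involves only tiles. It goes through with $\varepsilon m$ in place of $\varepsilon$.

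Otherwise, let $a$ be the highest point of the segment from $p$ to $S^*(p)$. Put $\rho_0=\max\{r_p,\mu,\varepsilon r_0\}$ and $\rho_j=2^j\rho_0$, up to the first value that is at least $r_0$. There are at most $m+1$ values. Consider the first $j$ for which $Q(a,\rho_j)$ is good.

- If $j=0$ and $\rho_0=r_p$, then Corollary 15(2) and (8) bound the expected excess of $D(S^*(p),p)$ over $r_p$ by $O(\varepsilon m)$.
- If $j=0$ and $\rho_0>r_p$, then $D(S^*(p),p)=O(\mu+\varepsilon)$ by Lemma 14.
- Each $j\ge1$ occurs with probability $O(\varepsilon/\rho_j)$, and then $D(S^*(p),p)=O(\rho_j)$.
- With probability $O(\varepsilon)$ there is no such $j$, and we use Claim 16.

In the first three cases $D(S^*(p),p)=O(1)$, so taking $z$-th powers changes the errors by only a constant factor. Thus (7) holds with an additional term $O(\varepsilon m)$. Summing gives $\mathbb E[\operatorname{est}^*]\le\mathrm{OPT}+O(\varepsilon m)\Lambda^z$. The algorithm therefore reaches cost $\mathrm{OPT}+O(\varepsilon m)(\mathrm{OPT}+|P|)$.

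It remains to bound $W$. A box in class $(g,j)$ of Lemma 9 has $\eta=\Omega(\varepsilon2^{g+2j})$. The number of portals in the class is therefore
$$O\big(2^{g(d-2)+j(d-1)}(\varepsilon2^{g+2j})^{-(d-1)/2}\big)=O\big(2^{g(d-3)/2}\varepsilon^{-(d-1)/2}\big)=O(\varepsilon^{-\sigma_d}),$$
because $g\le m+O(1)$. There are $O(m^2)$ nonempty classes, and a label takes $O(m)$ bits. Including the exceptional boxes, $W=O(m^3\varepsilon^{-\sigma_d})$. Running the algorithm with accuracy $\Theta(\varepsilon/\log(1/\varepsilon))$ completes the proof. ∎

## 6 Conclusion

Hyperbolic $k$-median, $k$-means and facility location have deterministic near-linear approximation schemes in every fixed dimension. For the first two problems with given candidates, the dependence on $\varepsilon$ is optimal under Gap-ETH. Several questions remain.

- Is the exponent $\sigma_d$ in Theorem 4 optimal? We have not proved a matching lower bound.
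- Does Corollary 2 extend to facility location, or to the continuous problems?
- The power of $\log n$ in our running time grows with $d$. Is $2^{O(1/\varepsilon^{d-1})}n\log n$ achievable?
- Can the portal network accommodate capacities or outliers?
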